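# An elementary proof of the Guillot–Rajaratnam theorem on off-diagonal positivity preservers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillot and Rajaratnam characterized the functions that preserve positive semidefiniteness in every dimension when applied to the off-diagonal entries of a matrix. Their proof is a reduction to the Schoenberg–Rudin theorem. We give a short, self-contained proof with no regularity assumption. One explicit eigenvector shows that the function is continuous. The Gram matrix of the cube $\{\pm1\}^n$ shows that its Bernstein polynomials have nonnegative coefficients. Chebyshev's inequality and a passage to the limit finish the argument. The Schoenberg–Rudin theorem is not used, and it follows as a by-product.

## 1. Introduction

All matrices are real and symmetric, and $A\succeq0$ means that $A$ is positive semidefinite. For $A=(a_{ij})$, put $f[A]=(f(a_{ij}))$. Let $f^*[A]$ be the matrix with off-diagonal entries $f(a_{ij})$ and diagonal entries $a_{ii}$. A smooth function is *absolutely monotonic* on an interval if it and all its derivatives are nonnegative there.

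**Theorem 1** (Guillot–Rajaratnam [5, Theorem 4.21]). *Let $0<\alpha\le\infty$ and let $f:(-\alpha,\alpha)\to\mathbb R$ be any function. Then $f^*[A]\succeq0$ for every $A\succeq0$, of any size, with entries in $(-\alpha,\alpha)$ if and only if $f(x)=xg(x)$, where*

1. *$g$ is analytic on the disc $D(0,\alpha)$;*
2. *$\|g\|_\infty\le1$;*
3. *$g$ is absolutely monotonic on $(0,\alpha)$.*

*When $\alpha=\infty$, the only such functions are $f(x)=ax$ with $0\le a\le1$.*

The supremum in condition 2 may be taken over the disc or over the interval. We prove the bound on the disc and use it only on $[0,\alpha)$.

### Previous proofs

The proof in [5] applies the hypothesis to the block matrix made of $m\times m$ copies of $A$. Weyl's inequality and the limit $m\to\infty$ then give $f[A]\succeq0$. At this point it quotes the *Schoenberg–Rudin theorem*: if $f[A]\succeq0$ for all $A\succeq0$ with entries in $(-\alpha,\alpha)$, then $f$ is a power series with nonnegative coefficients. Vishwakarma [14] later extended Theorem 1 to functions that leave diagonal blocks untouched.

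Almost all the difficulty lies in the quoted theorem. The main known routes to it are the following; see also the survey [9].

- Schoenberg [12] assumes continuity, expands in ultraspherical polynomials, and lets the dimension of the sphere tend to infinity.
- Rudin [11] removes the continuity assumption, using harmonic analysis on the circle. Herz [6] proves the complex analogue.
- Christensen and Ressel [3] use Choquet theory. They show that the normalized preservers on $[-1,1]$ form a Bauer simplex, and they identify its extreme points.
- The route of Loewner, Horn [7] and Vasudeva [13], developed further in [1, 8], proves derivative inequalities for smooth preservers. It then needs a regularization argument, Bernstein's theorem that absolutely monotonic functions are analytic, and an extension to negative arguments.
- Damase and Pascoe [4, Section 4] recently gave a discrete proof of Schoenberg's theorem using estimates for Krawtchouk polynomials, the orthogonal polynomials attached to the Hamming cube. This is the closest predecessor of our argument that I know of.

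### What is new

The contribution is the proof, which makes three simplifications.

- **No orthogonal polynomials or estimates for them.** We use the cube, but average over a random vertex with independent biased coordinates. This produces the powers $t^k$ exactly, for both signs of $t$ at once (Step 2 and Remark 1).
- **No regularity theory.** Continuity on the whole interval is read off from one eigenvector (Step 1). Smoothness and analyticity need no separate argument.
- **No reduction to $f[A]$.** The untouched diagonal is recorded as the value of a function at the single point $1$. The power series and the bound $\|g\|_\infty\le1$ then come from the same formula.

Apart from basic linear algebra and convergence of series, the proof uses only Chebyshev's inequality and the Bolzano–Weierstrass theorem.

Several ingredients are classical. Inequality (2) below is the easy half of Bochner's theorem for the group $\{\pm1\}^n$. Step 3 is Bernstein's proof of the Weierstrass approximation theorem [2], followed by a subsequence argument as in [12]. The block matrix shape in Step 1 is standard, and repeating entries to dilute the effect of the diagonal is in the spirit of [5]. The law of large numbers has also been used to prove a different theorem of Schoenberg, on radial functions [10]. The sufficiency proof is the usual Schur product argument, as in [5].

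## 2. The power series

Call $C\succeq0$ a *test matrix* if its diagonal entries equal $1$ and its off-diagonal entries lie in $[-1,1)$. Thus the value $1$ occurs exactly on the diagonal.

**Proposition 2.** *Let $\varphi:[-1,1]\to\mathbb R$ be any function such that $\varphi[C]\succeq0$ for every test matrix $C$. Then there are $c_k\ge0$ with $\sum_k c_k\le\varphi(1)$ such that*
$$\varphi(t)=\sum_{k\ge0}c_kt^k\qquad(-1<t<1).$$

*Proof.* The $2\times2$ test matrices show that $|\varphi|\le\varphi(1)$ on $[-1,1]$.

**Step 1: $\varphi$ is continuous on $(-1,1)$.** Fix $0<s<1$. We claim that for all $a,b\in[-s,s]$ and all integers $m\ge1$,
$$|a-b|\le\frac{1-s}{m}\quad\Longrightarrow\quad|\varphi(a)-\varphi(b)|\le\frac{\varphi(1)-\varphi(s)}{m}.\tag{1}$$
This gives uniform continuity on $[-s,s]$, which suffices.

Let $I$ and $J$ be the identity and all-ones matrices of size $2m$. Let $v$ be a vector with $m$ entries $1$ and $m$ entries $-1$, so that $Jv=0$ and $v^Tv=2m$. Put
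$$P=sJ+(1-s)I,\qquad Q=\frac{a+b}2\,J+\frac{a-b}2\,vv^T,\qquad C=\begin{pmatrix}P&Q\\Q&P\end{pmatrix}.$$
A matrix of this block shape is positive semidefinite if and only if both $P+Q$ and $P-Q$ are, because its quadratic form at $(u+w,\,u-w)$ equals $2u^T(P+Q)u+2w^T(P-Q)w$. Here
$$P\pm Q=\Big(s\pm\frac{a+b}2\Big)J+\Big((1-s)I\pm\frac{a-b}2\,vv^T\Big),$$
and both summands are positive semidefinite when $m|a-b|\le1-s$. The diagonal entries of $C$ are $1$, and every other entry is $s$, $a$ or $b$. So $C$ is a test matrix, and therefore $\varphi[P]\pm\varphi[Q]\succeq0$.

Comparing entries gives
$$\varphi[P]=\varphi(s)J+\big(\varphi(1)-\varphi(s)\big)I,\qquad \varphi[Q]=\frac{\varphi(a)+\varphi(b)}2\,J+\frac{\varphi(a)-\varphi(b)}2\,vv^T.$$
Thus $v$ is an eigenvector of $\varphi[P]\pm\varphi[Q]$ with eigenvalue
$$\varphi(1)-\varphi(s)\pm m\big(\varphi(a)-\varphi(b)\big).$$
This is nonnegative for both signs, which proves (1).

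**Step 2: the Bernstein polynomials of $\varphi$ have nonnegative coefficients.** Let $x,y,z$ range over $\{\pm1\}^n$. Write $\bar z=(z_1+\dots+z_n)/n$, and write $z_S=\prod_{i\in S}z_i$ for $S\subseteq\{1,\dots,n\}$.

The matrix $C=(\langle x,y\rangle/n)_{x,y}$ is the Gram matrix of the distinct unit vectors $x/\sqrt n$, so it is a test matrix. Evaluate the quadratic form of $\varphi[C]$ at the vector $(x_S)_x$, and substitute $z_i=x_iy_i$:
$$0\le\sum_{x,y}x_S\,y_S\,\varphi\Big(\frac{\langle x,y\rangle}n\Big)=2^n\sum_z z_S\,\varphi(\bar z).\tag{2}$$
Now define the polynomial $p_n$ by the first equality below, and expand the product:
$$p_n(t)=\sum_z\varphi(\bar z)\prod_{i=1}^n\frac{1+tz_i}2=2^{-n}\sum_S t^{|S|}\sum_z z_S\,\varphi(\bar z).\tag{3}$$
By (2), $p_n(t)=\sum_{k\ge0}c_{n,k}t^k$ with all $c_{n,k}\ge0$. At $t=1$ the product vanishes unless $z=(1,\dots,1)$, so
$$\sum_k c_{n,k}=p_n(1)=\varphi(1).\tag{4}$$

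**Step 3: let $n\to\infty$.** Fix $t\in(-1,1)$. Let $Z_1,\dots,Z_n$ be independent random signs with $\Pr(Z_i=\pm1)=(1\pm t)/2$. Then (3) says that $p_n(t)=\mathbb E\,\varphi(\bar Z)$. The average $\bar Z$ has mean $t$ and variance at most $1/n$. For $0<\delta<1-|t|$, Chebyshev's inequality gives
$$|p_n(t)-\varphi(t)|\le\sup_{|u-t|<\delta}|\varphi(u)-\varphi(t)|+\frac{2\varphi(1)}{n\delta^2}.$$
By Step 1, it follows that $p_n(t)\to\varphi(t)$ for every $t\in(-1,1)$.

By (4), all $c_{n,k}$ lie in $[0,\varphi(1)]$. A diagonal argument gives a subsequence of $n$ along which $c_{n,k}\to c_k\ge0$ for every $k$. Every finite partial sum of $\sum_kc_k$ is at most $\varphi(1)$, and hence so is the full sum. For $|t|<1$ we have the summable bound $|c_{n,k}t^k|\le\varphi(1)|t|^k$, so we may pass to the limit term by term along this subsequence:
$$\varphi(t)=\lim p_n(t)=\sum_{k\ge0}c_kt^k.\qquad\blacksquare$$

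## 3. Proof of Theorem 1

**Necessity.** Fix $0<r<\alpha$, and define
$$\varphi(t)=f(rt)\quad(-1\le t<1),\qquad\varphi(1)=r.$$
For every test matrix $C$ we have $\varphi[C]=f^*[rC]\succeq0$. Proposition 2, with $b_k=c_k/r^k$, gives
$$f(x)=\sum_{k\ge0}b_kx^k\quad(|x|<r),\qquad b_k\ge0,\qquad\sum_{k\ge0}b_kr^k\le r.\tag{5}$$
By uniqueness of power series coefficients, the $b_k$ do not depend on $r$. So (5) holds for all $r\in(0,\alpha)$ with the same coefficients. Letting $r\to0$ in $0\le b_0\le r$ gives $b_0=0$.

Put $g(\zeta)=\sum_{k\ge1}b_k\zeta^{k-1}$. For complex $\zeta$ with $|\zeta|\le r<\alpha$, (5) gives
$$\sum_{k\ge1}b_k|\zeta|^{k-1}\le\sum_{k\ge1}b_kr^{k-1}\le1.$$
Hence $g$ is analytic on $D(0,\alpha)$ and $|g|\le1$ there. Its coefficients are nonnegative, so it is absolutely monotonic on $(0,\alpha)$. Finally, $f(x)=xg(x)$ on $(-\alpha,\alpha)$.

**Sufficiency.** Let $g$ satisfy conditions 1–3, and write $g(\zeta)=\sum_{k\ge1}b_k\zeta^{k-1}$. Since $g^{(j)}(0)=\lim_{x\downarrow0}g^{(j)}(x)\ge0$ for every $j$, all $b_k$ are nonnegative.

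Let $A\succeq0$ have entries in $(-\alpha,\alpha)$, and write it as the Gram matrix of vectors $u_i$. The entrywise power $A^{\circ k}=(a_{ij}^k)$ is the Gram matrix of the tensors $u_i^{\otimes k}$, so $A^{\circ k}\succeq0$. Since $a_{ii}\ge0$ and $g(a_{ii})\le1$,
$$f^*[A]=\sum_{k\ge1}b_kA^{\circ k}+\operatorname{diag}\big(a_{ii}(1-g(a_{ii}))\big)\succeq0.$$

**The case $\alpha=\infty$.** Here (5) gives $0\le b_k\le r^{1-k}$ for every $r>0$. So $b_k=0$ for $k\ge2$, and $f(x)=b_1x$ with $0\le b_1\le1$. Conversely, every constant function $g$ with value in $[0,1]$ satisfies conditions 1–3. $\blacksquare$

## 4. Remarks

These remarks are not needed for the proof.

**Remark 1 (why no polynomial estimates are needed).** Fourier inversion on the cube gives
$$\varphi(\bar z)=\sum_{k=0}^n c_{n,k}K_{n,k}(z),\qquad K_{n,k}(z)=\binom nk^{-1}\sum_{|S|=k}z_S,$$
where the $K_{n,k}$ are the normalized Krawtchouk polynomials. To let $n\to\infty$ in this formula along chosen vertices, one must control all degrees $k\le n$. The approximation $K_{n,k}(z)\approx\bar z^{\,k}$ is not uniform in $k$; for example, $K_{n,n}=\pm1$ everywhere. At the random vertex of Step 3, independence gives the exact identity $\mathbb E\,K_{n,k}(Z)=t^k$ for all $k\le n$. This is why (3) needs neither the inversion formula nor any estimate.

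**Remark 2 (the Schoenberg–Rudin theorem).** Suppose that $f[A]\succeq0$ for all $A\succeq0$ with entries in $(-\alpha,\alpha)$. For each $0<r<\alpha$, Proposition 2 applies to $\varphi(t)=f(rt)$ on $[-1,1]$. Hence $f$ is a power series with nonnegative coefficients on $(-\alpha,\alpha)$. So Section 2 also proves the theorem that [5] quotes. It does not recover the refinements in [1, 11] that test only matrices of rank at most three, which are not part of Theorem 1.

## References

[1] A. Belton, D. Guillot, A. Khare and M. Putinar, *Moment-sequence transforms*, J. Eur. Math. Soc. 24 (2022), 3109–3160.

[2] S. Bernstein, *Démonstration du théorème de Weierstrass fondée sur le calcul des probabilités*, Comm. Soc. Math. Kharkov (2) 13 (1912), 1–2.

[3] J. P. R. Christensen and P. Ressel, *Functions operating on positive definite matrices and a theorem of Schoenberg*, Trans. Amer. Math. Soc. 243 (1978), 89–95.

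[4] S. S. Damase and J. E. Pascoe, *Complete discrete Schoenberg–Delsarte theory for homogeneous spaces*, arXiv:2602.09010 (2026).

[5] D. Guillot and B. Rajaratnam, *Functions preserving positive definiteness for sparse matrices*, Trans. Amer. Math. Soc. 367 (2015), 627–649; arXiv:1210.3894.

[6] C. S. Herz, *Fonctions opérant sur les fonctions définies-positives*, Ann. Inst. Fourier 13 (1963), 161–180.

[7] R. A. Horn, *The theory of infinitely divisible matrices and kernels*, Trans. Amer. Math. Soc. 136 (1969), 269–286.

[8] A. Khare, *Matrix Analysis and Entrywise Positivity Preservers*, Cambridge University Press, 2022.

[9] A. Khare, *The entrywise calculus and dimension-free positivity preservers, with an Appendix on sphere packings*, arXiv:2511.08406 (2025).

[10] D. Khoshnevisan, *Schoenberg's theorem via the law of large numbers*, arXiv:math/0504603 (2005).

[11] W. Rudin, *Positive definite sequences and absolutely monotonic functions*, Duke Math. J. 26 (1959), 617–622.

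[12] I. J. Schoenberg, *Positive definite functions on spheres*, Duke Math. J. 9 (1942), 96–108.

[13] H. L. Vasudeva, *Positive definite matrices and absolutely monotonic functions*, Indian J. Pure Appl. Math. 10 (1979), 854–858.

[14] P. K. Vishwakarma, *Positivity preservers forbidden to operate on diagonal blocks*, arXiv:2002.00332 (2020).
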